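# Linking invariants and height functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschorke proved that, in a range of dimensions, a link map of two spheres into $N\times\mathbb R$ is determined up to link homotopy by the homotopy classes of its components and by a framed bordism class $\widetilde\omega_+$ in the loop space of $N$. We give a direct proof which needs neither a Whitney trick nor immersion theory. A bordism of crossing loci is realized as one part of the coincidence locus of two homotopies in $N$, and a height function disposes of the rest. The same argument proves Koschorke's unlinking theorem. Both results are obtained under weaker hypotheses.

## 1. Introduction

We fix closed smooth manifolds $M_1,M_2$ of dimensions $m_1,m_2$ and a connected smooth $n$-manifold $N$ without boundary. A continuous map
$$f=f_1\amalg f_2:M_1\amalg M_2\longrightarrow N\times\mathbb R$$
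is a *link map* if $f_1(M_1)\cap f_2(M_2)=\emptyset$, and a homotopy through such maps is a *link homotopy*. We write $f_i=(f_i',f_i'')$ and call $f_i'$ the *projection* and $f_i''$ the *height* of $f_i$. Generically, the pairs of points at which $f_2$ passes over $f_1$ form a manifold $C_+(f)$, and a link homotopy changes this manifold by a bordism.

**Question.** When does a bordism between $C_+(f)$ and $C_+(\widehat f)$ force $f$ and $\widehat f$ to be link homotopic?

Koschorke [K1] answered this in terms of the bordism class $\widetilde\omega_+(f)$ of $C_+(f)$, equipped with the path and bundle data of Hatcher and Quinn [HQ]. He deforms the projections into immersions and obtains an unlinking theorem from the generalized Whitney trick of [HQ]. For spheres he then deduces a classification by means of an addition of link maps.

Klein and Williams [KW] gave a different treatment of the intersection theory of [HQ], based on the Blakers–Massey theorem, fiberwise stable homotopy theory and a form of Poincaré duality. Goodwillie and Munson [GM] studied the whole space of link maps, in a range which requires $m_1+m_2\le n$. For spheres in euclidean space, Habegger and Kaiser [HK] obtained a classification which reaches dimensions not treated here.

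Our proof rests on the observation that in $N\times\mathbb R$ no intersections have to be removed. It suffices to *create* the given bordism as an isolated part of the coincidence locus of two homotopies in $N$. Whatever other coincidences appear along the way, we let the first component pass above the second one there.

**Theorem 1.1.** *Assume $m_1\le n-2$ and $m_1+2m_2\le 2n-2$. For based link maps $f,\widehat f:S^{m_1}\amalg S^{m_2}\to N\times\mathbb R$ the following conditions are equivalent:*

(a) *there is a based link homotopy from $f$ to $\widehat f$;*

(b) *$[f_i]=[\widehat f_i]$ in $\pi_{m_i}(N\times\mathbb R)$ for $i=1,2$, and $\widetilde\omega_+(f)=\widetilde\omega_+(\widehat f)$ in $\Omega^{fr}_{m_1+m_2-n}(\Lambda N)$.*

*In* (b) *one may replace $\widetilde\omega_+$ by $\widetilde\omega_-$.*

Here $\Lambda N$ is the loop space of $N$. This contains theorem 1.1 of [K1], where $N$ is stably parallelized and the dimension hypotheses read
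$$m_2\ge1,\qquad 2m_1+m_2\le 2n-3,\qquad m_1+2m_2\le 2n-2.$$
Indeed, the first two of these imply $m_1\le n-2$.

For arbitrary $M_1,M_2$ and a sign $\varepsilon$, call $f$ *$\varepsilon$-unlinkable* if, after a link homotopy, $\varepsilon f_1''(x_1)>\varepsilon f_2''(x_2)$ for all $x_1,x_2$.

**Theorem 1.2.** *If $m_1+2m_2\le 2n-2$, then the vanishing of $\widetilde\omega_\varepsilon(f)$ is necessary and sufficient for $f$ to be $\varepsilon$-unlinkable.*

This contains theorem 2.13 of [K1], which assumes in addition a second inequality and that the projections can be made immersions.

**Example 1.3.** Let $N=\mathbb CP^3$, so that $\pi_3(N)=\pi_4(N)=0$ and $\Lambda N\simeq S^1\times\Lambda S^7$. By theorem 1.1, a based link map $f:S^4\amalg S^3\to N\times\mathbb R$ is determined up to based link homotopy by
$$\widetilde\omega_+(f)\in\Omega_1^{fr}(\Lambda N)\cong\mathbb Z_2\oplus\mathbb Z .$$
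Neither this manifold nor these dimensions are covered by theorem 1.1 of [K1].

Section 2 contains the definitions, section 3 the construction and the proof of theorem 1.2, and section 4 the proof of theorem 1.1. Apart from transversality and elementary homotopy theory we use two classical facts:

- A map of a compact $r$-manifold into a manifold of dimension $>2r$, which embeds a collar of the boundary, can be approximated rel boundary by an embedding (Whitney; see [H], chapter 2).
- $\pi_i(GL_{k+j}(\mathbb R),GL_k(\mathbb R))=0$ for $i<k$.

The invariants are those of [K1] and [HQ], but no theorem of these papers is used. Embedding a bordism and destabilizing its normal data goes back to Pontryagin [P], and also occurs in [HQ] and [K2]. Lifting a map by a choice of heights is familiar from link diagrams; see [Me] for a general study. What we add is that the combination of these two devices makes the disjunction theorem unnecessary.

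## 2. Coincidence bordisms and the obstructions $\widetilde\omega_\pm$

Put $M=M_1\times M_2$, $d=m_1+m_2-n$ and $I=[0,1]$. Obvious pullbacks of vector bundles will be omitted from the notation.

The coincidence locus $C(f)=\{(x_1,x_2)\in M\mid f_1'(x_1)=f_2'(x_2)\}$ of a link map is the disjoint union of the two compact sets
$$C_\varepsilon(f)=\{(x_1,x_2)\in C(f)\mid \varepsilon f_1''(x_1)<\varepsilon f_2''(x_2)\},\qquad \varepsilon=\pm. \tag{2.1}$$
Call $f$ *transverse* if $f_1'$ and $f_2'$ are smooth and transverse to each other. This can be achieved by a small link homotopy. Then $C(f)$ is a closed $d$-manifold, and $df_1'-df_2'$ identifies its normal bundle with $TN$. We obtain an isomorphism, well defined up to homotopy,
$$TC(f)\oplus TN\cong TM|C(f). \tag{2.2}$$

Now let $f,\widehat f$ be transverse link maps, and let $G=(G_1,G_2)$ be a pair of homotopies $G_i:M_i\times I\to N$ from $f_i'$ to $\widehat f_i'$. Let $C\subset C(f)$ and $\widehat C\subset C(\widehat f)$ be unions of components.

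**Definition 2.3.** A *coincidence bordism over $G$* from $C$ to $\widehat C$ is a compact $(d+1)$-manifold $W$ with $\partial W=C\amalg\widehat C$, together with

(i) a map $w=(w_1,w_2,\tau):W\to M_1\times M_2\times I$ which restricts to the inclusions of $C\times\{0\}$ and $\widehat C\times\{1\}$;

(ii) a homotopy $\theta$ rel $\partial W$ from $a_1$ to $a_2$, where $a_i=G_i\circ(w_i,\tau):W\to N$;

(iii) a stable isomorphism $TW\oplus a_1^*TN\cong w^*T(M\times I)$ which extends 2.2 at both ends.

In (iii) the inward normal along $C$ and the outward normal along $\widehat C$ correspond to $\partial/\partial t$.

**Remark 2.4.** The model for this definition is the set
$$Z(G)=\{(x_1,x_2,t)\in M\times I\mid G_1(x_1,t)=G_2(x_2,t)\}.$$
If $G$, viewed as a map $M\times I\to N\times N$, is smooth and transverse to the diagonal, then $Z(G)$ is a coincidence bordism from $C(f)$ to $C(\widehat f)$, with $\theta$ constant. If moreover $G$ is the projection of a link homotopy, then comparing heights splits $Z(G)$ into coincidence bordisms from $C_\varepsilon(f)$ to $C_\varepsilon(\widehat f)$, $\varepsilon=\pm$.

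Coincidence bordisms over consecutive homotopies can be glued. When $G$ is deformed rel ends, or $w$ is deformed rel $\partial W$, the data (ii) and (iii) are carried along.

The obstruction $\widetilde\omega_\varepsilon(f)$ of [K1] is the normal bordism class of $C_\varepsilon(f)$, with the bundle data 2.2, in the space
$$E(f)=\{(x_1,x_2,\theta)\mid\theta\text{ is a path in }N\text{ from }f_1'(x_1)\text{ to }f_2'(x_2)\}.$$
Here $C_\varepsilon(f)$ is mapped to $E(f)$ by means of constant paths. Thus $\widetilde\omega_\varepsilon(f)=0$ means exactly that there is a coincidence bordism from $C_\varepsilon(f)$ to $\emptyset$ over the constant homotopies. If $f$ is not transverse, one uses a transverse approximation.

## 3. Link homotopies from height functions

Let $f$ and $\widehat f$ be transverse link maps. Our first statement needs no dimension hypothesis.

**Lemma 3.1.** *Let $H=(H_1,H_2)$ be a pair of homotopies from $f_i'$ to $\widehat f_i'$. Suppose that $Z(H)$ is the union of two compact sets $Z_+$ and $Z_-$ with disjoint images in $M_1\times I$, and that $Z_+$ meets the levels $t=0$ and $t=1$ in $C_+(f)$ and $C_+(\widehat f)$, respectively. Then $H$ is, up to reparametrization, the projection of a link homotopy from $f$ to $\widehat f$.*

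*Proof.* Choose a continuous function $u:M_1\times I\to\mathbb R$ which equals $-1$ on the image of $Z_+$ and $+1$ on the image of $Z_-$. Then $(H_1,u)\amalg(H_2,0)$ is a link homotopy. Its initial link map has the same projections as $f$, and at every coincidence it has the same component on top. Hence linear interpolation of the heights joins it to $f$ through link maps. The same applies at the other end. ∎

**Theorem 3.2.** *Assume $m_1+2m_2\le 2n-2$. If there is a coincidence bordism over $G$ from $C_+(f)$ to $C_+(\widehat f)$, then there is a link homotopy from $f$ to $\widehat f$ whose projection is homotopic to $G$ rel ends.*

*Proof.* Let $W$ be the bordism. Put $V=M_1\times I$ and $k=n-m_2$. The dimension hypothesis is equivalent to each of the inequalities
$$\dim W<k,\qquad 2\dim W<\dim V. \tag{3.3}$$
By 2.4 we are free to deform $G$ rel ends and $w$ rel $\partial W$. We may also make $C^1$-small changes of $f_i'$ and $\widehat f_i'$: these are effected by link homotopies, so they alter neither the hypothesis nor the conclusion.

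*Step 1: general position.* Make $G_2$ smooth and stationary near the ends, and write $g_t=G_2(-,t)$. Call $(x,t)\in M_2\times I$ *singular* if $g_t(x)=g_t(x')$ for some $x'\ne x$, or if $dg_t(v)=0$ for some unit vector $v$ at $x$. The singular points form a closed set $\Sigma$.

Each of the two conditions imposes $n$ equations and involves at most $m_2$ parameters besides $(x,t)$. So by multijet transversality ([GG], II.4.13) we may assume that $\Sigma$ has codimension $\ge k$ in $M_2\times I$, and that its two ends have codimension $\ge k$ in $M_2$. (This means that these sets are covered by countably many smooth images of manifolds of the corresponding dimensions.)

Since $m_1+(m_2-k)<n$, we may assume that $f_1'$ misses the image under $f_2'$ of the singular points at $t=0$. Then $C_+(f)$ projects to nonsingular points of $M_2$, and therefore its projection to $M_1$ is an embedding. We arrange the same for $\widehat f$.

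Now make $w$ smooth and a product on a collar of $\partial W$, with $0<\tau<1$ on the interior. By 3.3, after a perturbation away from $\partial W$,
$$(w_2,\tau)\text{ misses }\Sigma\qquad\text{and}\qquad(w_1,\tau):W\to V\text{ is an embedding}. \tag{3.4}$$
From now on we regard $W$ as a submanifold of $V$. Its codimension is $k$.

*Step 2: the values of $G_1$ on $W$.* The homotopy $\theta$ leads from $G_1|W$ to $a_2$ and is stationary on $\partial W=W\cap\partial V$. Extend it to a deformation of $G_1$ rel $\partial V$, and smooth the result rel $\partial V\cup W$. We then have
$$G_1|W=a_1=a_2=:a,$$
that is, $w(W)\subset Z(G)$. The isomorphism (iii) is carried along.

*Step 3: the derivative of $G_1$ along $W$.* Give $N$ a complete Riemannian metric and $V$ a product metric. Let $\nu$ be the normal bundle of $W$ in $V$. By 3.4, the maps $-dg_t$ embed $TM_2$ as a subbundle of $a^*TN$; let $\eta$ be its orthogonal complement. Both $\nu$ and $\eta$ have rank $k$, and
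$$w^*T(M\times I)=TW\oplus\nu\oplus TM_2,\qquad a^*TN=\eta\oplus TM_2 .$$
Let $\beta_0:\nu\to\eta$ be $dG_1$ followed by orthogonal projection. Over $\partial W$ it is an isomorphism, because $f$ and $\widehat f$ are transverse.

We claim that $\beta_0|\partial W$ extends to an isomorphism $\beta:\nu\to\eta$ over $W$. The inverse of (iii) is a stable isomorphism
$$TW\oplus\nu\oplus TM_2\;\cong\;TW\oplus\eta\oplus TM_2 .$$
By the definition of 2.2, its restriction to $\partial W$ is triangular with diagonal entries $\mathrm{id},\beta_0,\mathrm{id}$, and hence homotopic to their direct sum. Add to both sides a bundle whose sum with $TW\oplus TM_2$ is trivial. It follows that, for some $j$, the map $(\beta_0\oplus\mathrm{id})|\partial W$ extends to an isomorphism $\nu\oplus\mathbb R^j\cong\eta\oplus\mathbb R^j$ over $W$. The obstructions to deforming this rel $\partial W$ into the form $\beta\oplus\mathrm{id}$ have coefficients in $\pi_i(GL_{k+j},GL_k)$ with $i\le\dim W<k$. These groups vanish, and the claim follows.

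Choose a smooth section $\xi$ of $G_1^*TN$ which vanishes on $\partial V\cup W$ and has derivative $\beta-\beta_0$ in the directions of $\nu$. To construct it, use the fiberwise linear map $\beta-\beta_0$ on a tubular neighborhood of $W$ and multiply by a cutoff function; the result vanishes on $\partial V$ because $\beta=\beta_0$ over $\partial W$. Put
$$H_1(v)=\exp_{G_1(v)}\xi(v),\qquad H_2=G_2 .$$
Then $H_1$ is homotopic to $G_1$ rel $\partial V\cup W$, and $dH_1$ induces the isomorphism $\beta:\nu\to\eta$.

*Step 4: the heights.* Put $Z_+=w(W)$ and $Z_-=Z(H)\setminus Z_+$. Along $Z_+$, the map $dH_1-dH_2$ carries $\nu\oplus TM_2$ isomorphically onto $TN$. So near $Z_+$ the set $Z(H)$ is a $(d+1)$-manifold whose boundary is its intersection with $M\times\partial I$. The same is true of its submanifold $Z_+$. Hence $Z_+$ is open in $Z(H)$, and $Z_-$ is compact.

Suppose that $(x_1,x_2,t)\in Z_+$ and $(x_1,x_2',t)\in Z(H)$. Then $g_t(x_2)=g_t(x_2')$. Since $(x_2,t)$ is nonsingular, $x_2'=x_2$. Thus $Z_+$ and $Z_-$ have disjoint images in $M_1\times I$, and lemma 3.1 completes the proof. ∎

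*Proof of theorem 1.2.* We may assume that $f$ is transverse and, after reflecting $\mathbb R$ if necessary, that $\varepsilon=+$.

Let $\widehat f$ be obtained from $f$ by translating $f_1$ upwards until it lies entirely above $f_2$. Then $\widehat f$ has the same projections as $f$, and $C_+(\widehat f)=\emptyset$. If $\widetilde\omega_+(f)=0$, then theorem 3.2 applies with $G$ constant, so $f$ is link homotopic to $\widehat f$.

Conversely, a link homotopy which unlinks $f$ yields by 2.4 a coincidence bordism from $C_+(f)$ to $\emptyset$. Deforming $\tau$ to $0$ turns it into one over the constant homotopies. Hence $\widetilde\omega_+(f)=0$. ∎

## 4. Link maps of spheres

Let $M_i=S^{m_i}$, with dimensions as in theorem 1.1. Following [K1], §5, fix $x_0=(x_{01},x_{02})\in M$ and points $y_{01}\ne y_{02}$ in $N$, and call $f$ *based* if $f_i(x_{0i})=(y_{0i},0)$ for $i=1,2$. Based maps and homotopies can be made transverse without moving the base points: $x_0$ is not a coincidence, and at any other point of $M$ at least one of the two values is free to move.

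Let $P$ be the space of paths in $N$ from $y_{01}$ to $y_{02}$. Fixed paths from the base point of $N$ to $y_{01}$ and $y_{02}$ give a homotopy equivalence $P\simeq\Lambda N$, by which we identify the framed bordism groups of these spaces.

If $d<0$, then $\Omega_d^{fr}(P)=0$ and transverse link maps have no coincidences, so 4.2 and 4.3 below are trivial. If $d\ge0$, then
$$m_1\ge2d+2\qquad\text{and}\qquad m_2=d+n-m_1\ge d+2,$$
so $M$ is $(d+1)$-connected.

Let $f$ be based and transverse, and let $C$ be a union of components of $C(f)$. Choose a *contraction* of $C$, that is, a homotopy $\rho=(\rho_1,\rho_2):C\times I\to M$ from the inclusion to the constant map $x_0$. For $z\in C$, the path $\alpha_i(z)=f_i'\circ\rho_i(z,-)$ leads from the common value of the two projections to $y_{0i}$. So we have a map
$$\gamma=\alpha_1^{-1}\alpha_2:C\longrightarrow P. \tag{4.1}$$
Transporting fixed frames of $T_{x_0}M$ and $T_{y_{01}}N$ along $\rho$ and $\alpha_1$ trivializes $TM$ and $TN$ over $C$. This turns 2.2 into a stable framing of $C$, and we obtain a class $[C]\in\Omega_d^{fr}(P)$. The invariants in theorem 1.1 are
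$$\widetilde\omega_\varepsilon(f)=[C_\varepsilon(f)].$$
This is the definition in [K1] (see 3.8 and the proof of 5.2 there).

**Proposition 4.2.** *Let $f,\widehat f$ be based and transverse, and let $G$ be a pair of based homotopies between their projections. Let $C\subset C(f)$ and $\widehat C\subset C(\widehat f)$ be unions of components, with arbitrary contractions. Then $[C]=[\widehat C]$ if and only if there is a coincidence bordism over $G$ from $C$ to $\widehat C$.*

*Proof.* Let $W$ be a compact $(d+1)$-manifold with boundary $C\amalg\widehat C$. Since $M$ is $(d+1)$-connected, a map $w$ as in 2.3(i) exists, and for every such $w$ the given contractions extend to a homotopy $\rho$ from $(w_1,w_2)$ to $x_0$. For $z\in W$, the path
$$\alpha_i(z)=G_i(\rho_i(z,-),\tau(z))$$
leads from $a_i(z)$ to $y_{0i}$.

The formula $\gamma=\alpha_1^{-1}\theta\alpha_2$ converts a homotopy $\theta$ as in 2.3(ii) into an extension $\gamma:W\to P$ of the maps 4.1. Conversely, $\theta=\alpha_1\gamma\alpha_2^{-1}$ converts such an extension into a homotopy as in 2.3(ii). In both cases the values on $\partial W$ are the required ones up to a canonical homotopy, which deletes a constant path or cancels a path against its inverse, and we correct them by homotopy extension.

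Finally, $\rho$ and $\alpha_1$ trivialize $w^*T(M\times I)$ and $a_1^*TN$, extending the trivializations over $\partial W$. So an isomorphism as in 2.3(iii) is the same thing as a stable framing which makes $W$ a framed bordism from $C$ to $\widehat C$. ∎

**Corollary 4.3.** *The class $\widetilde\omega_\varepsilon(f)$ depends only on the based link homotopy class of $f$. The sum $\widetilde\omega_+(f)+\widetilde\omega_-(f)=[C(f)]$ depends only on $[f_1]$ and $[f_2]$.*

*Proof.* Apply proposition 4.2 to the coincidence bordisms of remark 2.4. ∎

*Proof of theorem 1.1.* Corollary 4.3 shows that (a) implies (b), and that $\widetilde\omega_+$ may be replaced by $\widetilde\omega_-$ in (b).

Assume (b). Make $f$ and $\widehat f$ transverse, and choose based homotopies $G_i$ from $f_i'$ to $\widehat f_i'$. Proposition 4.2 provides a coincidence bordism over $G$ from $C_+(f)$ to $C_+(\widehat f)$. Theorem 3.2 then provides a link homotopy $F$ from $f$ to $\widehat f$ whose projection is homotopic to $G$ rel ends.

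It remains to make $F$ based. Put $Q=N\times\mathbb R$, and let $\Delta\subset Q\times Q$ be the diagonal. Evaluation at $x_{01}$ and $x_{02}$ maps the space of link maps to $Q\times Q\setminus\Delta$. This map is locally trivial, since small motions of two distinct points extend continuously to homeomorphisms of $Q$.

The path $F$ evaluates to a loop which is nullhomotopic in $Q\times Q$, because $G$ is based. As $\Delta$ has codimension $n+1\ge3$, this loop is nullhomotopic in $Q\times Q\setminus\Delta$ as well. Lifting a nullhomotopy deforms $F$, rel ends, into a based link homotopy. ∎
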